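\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{Z}_{\geq 0}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title[Higher rank Casson invariants and positivity]{Higher rank Casson invariants, elliptic curves,\\ and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sign of the $\mathrm{SU}(n)$ Casson invariants of fibered knots. For every rank, every genus, and every generic holonomy along the longitude, we prove that the invariant is a nonzero polynomial with nonnegative integer coefficients in the numbers $2-\mu-\mu^{-1}$, where $\mu^{\pm1}$ are the roots of the Alexander polynomial. In particular, all of these invariants are positive for algebraic knots.

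The proof combines a subtraction-free gluing formula for Lefschetz numbers on moduli of flat bundles with wall-crossing for parabolic bundles on an elliptic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Higher rank Casson invariants}
Cohomology has rational coefficients unless stated otherwise. We write $L(\varphi,X)$ for the Lefschetz number of a self-map $\varphi$ of a space $X$.

Let $K$ be a fibered knot in a closed oriented $3$-manifold, with fiber $\Sigma$ of genus $g\geq1$ and monodromy $\varphi$. A conjugacy class $\alpha$ of $\mathrm{SU}(n)$ is \emph{generic} if no proper nonempty subcollection of its eigenvalues has product $1$. For such a class, the space
\[
R_\alpha=\{\rho:\pi_1(\Sigma)\to \mathrm{SU}(n)\ :\ \rho(\partial\Sigma)\in\alpha\}/\mathrm{SU}(n)
\]
is a compact manifold. The \emph{$\mathrm{SU}(n)$ Casson invariant} of $K$ is
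\[
\lambda_{n,\alpha}(K)=L(\varphi,R_\alpha).
\]
It is a signed count of the irreducible representations of the knot group which send the longitude into $\alpha$.

These invariants were introduced by Frohman \cite{Fr} for central $\alpha$; see also Frohman--Nicas \cite{FN}. Boden \cite{Bo} extended them to other conjugacy classes. They depend only on the Alexander polynomial. Starting from Zagier's solution \cite{Z} of the Atiyah--Bott recursion, Boden and Nicas \cite{BN} obtained universal formulae for them in all ranks. The Atiyah--Bott recursion is alternating, and its individual terms have poles at the point where the Lefschetz number is evaluated. So it does not reveal the sign of $\lambda_{n,\alpha}(K)$, or whether this number vanishes. We address these two questions.

\subsection{Positivity}
Let $\mu_1^{\pm1},\dots,\mu_g^{\pm1}$ be the eigenvalues of $\varphi$ on $H^1(\Sigma)$, and set
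\begin{equation}\label{zj}
z_j=2-\mu_j-\mu_j^{-1}.
\end{equation}
For a knot in $S^3$, the Conway polynomial is $\nabla_K(w)=\prod_j(1+w^2/z_j)$. Our main result is the following.

\begin{thm}\label{main}
For every $n\geq2$, every $g\geq1$, and every generic class $\alpha$, there is a nonzero symmetric polynomial
\[
Q_\alpha\in\BN[z_1,\dots,z_g]
\]
such that $\lambda_{n,\alpha}(K)=Q_\alpha(z_1,\dots,z_g)$ for all fibered knots $K$ of genus $g$.
\end{thm}

The number $z_j$ is positive exactly when $\mu_j\neq1$ lies on the unit circle or on the negative real axis. A fixed point of $\varphi$ on $R_\alpha$ extends to a representation of the knot group. Hence Theorem \ref{main} has the following consequence.

\begin{cor}\label{knots}
Let $K\subset S^3$ be a nontrivial fibered knot whose Alexander polynomial has all of its roots on the unit circle or on the negative real axis. Then
\[
\lambda_{n,\alpha}(K)>0
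\]
for all $n$ and all generic $\alpha$. In particular, the knot group has an irreducible representation sending the longitude into $\alpha$.
\end{cor}

The hypothesis holds for every algebraic knot. By A'Campo's theorem on Coxeter transformations \cite{A}, it also holds for every knot obtained by plumbing positive Hopf bands along a tree. This includes hyperbolic knots such as the $(-2,3,7)$-pretzel knot.

A different specialization concerns Hodge numbers.

\begin{cor}\label{hodge}
Let $N$ be the moduli space of stable bundles of rank $n$ and fixed determinant of degree prime to $n$ on a curve of genus $g\geq1$. Then
\[
\sum_{p,q}h^{p,q}(N)\,u^{p-q}\in\BN[\,u+2+u^{-1}\,].
\]
\end{cor}

\begin{rmk}
The universal polynomials of \cite{BN} are written in the coefficients of $\nabla_K$, which are the elementary symmetric functions of the $1/z_j$. One can ask whether they have nonnegative coefficients in those variables as well. This is stronger than the nonnegativity in Theorem \ref{main}, and we do not prove it.
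\end{rmk}

\subsection{Idea of the proof}
The action of the mapping class group on $H^*(R_\alpha)$ extends to the complex group $\Sp(2g,\BC)$. Its character is therefore determined by monodromies supported on $g$ disjoint one-holed tori, although a typical monodromy preserves no curve at all.

For such a monodromy we cut off one handle at a time. Once the holonomy along the cutting curve is diagonalized, Goldman's twist flows \cite{Go,JW} define a global torus action. Its fixed loci are products of moduli spaces of the two pieces, indexed by bipartite trees, much as in torus localization for quiver moduli \cite{We}. This gives a gluing formula without signs (Theorem \ref{gluing}), which reduces the problem to genus $1$.

In genus $1$ we move the parabolic weights away from the anticanonical weight until they collide. This is the attractor flow of Donaldson--Thomas theory; see \cite{AP,ArB}. The flow ends at ordinary semistable bundles on an elliptic curve, whose wall function is
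\[
1+\frac{zy}{(1-y)^2}.
\]
A theorem of Burcroff, Lee, and Mou \cite{BLM1,BLM2} carries the positivity of its coefficients back along the flow.

\subsection{Outline of paper}
Section \ref{sec1} introduces the moduli spaces and states a version of Theorem \ref{main} for any number of boundary components. The gluing formula is proved in Section \ref{sec2}, and the genus $1$ case in Section \ref{sec3}. These two sections are independent of each other. They are combined in Section \ref{sec4}.

\section{Moduli of flat bundles}\label{sec1}

\subsection{Overview}
For the induction it is convenient to use $\mathrm{U}(n)$, to allow several boundary circles, and to remember a splitting into lines along each of them. We recall the cohomology of the resulting spaces, and we reformulate Theorem \ref{main} as Theorem \ref{general}.

\subsection{Generic data}\label{data}
Let $S$ be a compact connected oriented surface of genus $g\geq0$ with boundary circles $c_1,\dots,c_b$, where $b\geq1$. Let $\overline S$ be the closed surface obtained by attaching discs. Diffeomorphisms of $S$ are always the identity near the boundary.

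A \emph{datum} of rank $n\geq1$ is a collection
\[
\alpha=(\alpha_{k,i})\in(\BR/\BZ)^{b\times n},\qquad \sum_{k,i}\alpha_{k,i}=0.
\]
It is \emph{generic} if $\sum_k\sum_{i\in I_k}\alpha_{k,i}\neq0$ whenever $I_1,\dots,I_b$ are proper nonempty subsets of $\{1,\dots,n\}$ of equal size. It is \emph{regular} if, for each $k$, the $\alpha_{k,i}$ are distinct.

Let $M_\alpha(S)$ be the moduli space of flat $\mathrm{U}(n)$-bundles on $S$, together with an ordered orthogonal decomposition of the restriction to each $c_k$ into flat line bundles with holonomies $\exp(2\pi\sqrt{-1}\,\alpha_{k,i})$.

If $\alpha$ is generic, taking determinants shows that all these bundles are irreducible. The defining equation is then transversal and $\mathrm{PU}(n)$ acts freely. So the $M_\alpha(S)$ are compact manifolds, possibly empty, and they are the fibers of a proper submersion onto the set of generic data. Diffeomorphisms act fiberwise. Consequently $H^*(M_\alpha(S))$, with its mapping class group action, is unchanged by small perturbations of $\alpha$.

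For generic regular $\alpha$ we use two standard results.
\begin{enumerate}
\item[(A)] (\cite{MS,Biq}) Given a complex structure on $\overline S$, the space $M_\alpha(S)$ is the smooth projective moduli space of stable parabolic bundles of parabolic degree $0$, with complete flags and weights $\alpha$.
\item[(B)] (\cite{AB,Ni,BR}) The algebra $H^*(M_\alpha(S))$ is generated by
\begin{enumerate}
\item[(i)] the pullback of $H^1$ of the Picard variety under the determinant;
\item[(ii)] the first Chern classes of the ratios of two tautological lines at the same boundary circle;
\item[(iii)] the K\"unneth components of the characteristic classes of the universal projective bundle on $M_\alpha(S)\times\overline S$.
\end{enumerate}
If the determinant is fixed, the classes (ii) and (iii) generate.
\end{enumerate}

\subsection{Monodromy}
The next proposition recovers the known dependence on the Alexander polynomial \cite{Fr,Bo}. We deduce it by complexifying the monodromy action through Zariski density, as de~Cataldo, Maulik, and Shen do for moduli of sheaves on abelian surfaces \cite[Section 2.4]{dCMS}.

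\begin{prop}\label{character}
For generic $\alpha$ there is a symmetric polynomial $P_\alpha^S\in\BZ[z_1,\dots,z_g]$ such that
\[
L(\varphi,M_\alpha(S))=P^S_\alpha(z_1,\dots,z_g)
\]
for every $\varphi$, where the $z_j$ are defined by (\ref{zj}) from the action on $H^1(\overline S)$. If $\alpha$ is regular, then
\begin{equation}\label{hodgeformula}
\sum_{p,q}(-1)^{p+q}h^{p,q}(M_\alpha(S))\,u^{p-q}=P_\alpha^S(z,\dots,z),\qquad z=2-u-u^{-1}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\alpha$ is regular. The determinant map, the ratios of tautological lines, and the universal projective bundle are natural under diffeomorphisms. By (B), there is an equivariant surjection onto $H^*(M_\alpha(S))$ from the free graded-commutative algebra on a sum of copies of $\BQ$ and of $H^1(\overline S)$.

The kernel is stable under $\Sp(2g,\BZ)$, which is Zariski dense in $\Sp(2g,\BC)$ \cite{Bor}. Hence $H^*(M_\alpha(S),\BC)$ is a graded algebraic representation of $\Sp(2g,\BC)$. Its supercharacter is an integral symmetric polynomial in the $\mu_j+\mu_j^{-1}$, and so in the $z_j$.

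The generators (i) come from the Picard variety, and the others are K\"unneth components of algebraic classes. So the automorphism which acts by $u^{p-q}$ on $H^{p,q}$ is induced by the element of $\Sp(2g,\BC)$ acting in the same way on $H^1(\overline S,\BC)$. This gives (\ref{hodgeformula}).
\end{proof}

\begin{thm}\label{general}
For every $S$ and every generic datum $\alpha$, the polynomial $P_\alpha^S$ has nonnegative coefficients. If $b=1$ and $g\geq1$, it is nonzero.
\end{thm}

\subsection{Fixed determinant}\label{fixeddet}
We explain why Theorem \ref{general} implies Theorem \ref{main}. Take $S=\Sigma$. Let $M^0_\alpha\subset M_\alpha(\Sigma)$ be the locus of trivial determinant, and let $J=\mathrm{Hom}(\pi_1(\Sigma),\mathrm{U}(1))$. Tensor product gives a Galois covering
\[
M^0_\alpha\times J\to M_\alpha(\Sigma)
\]
with group $J[n]$. This group fixes the classes (ii) and (iii), so the covering induces an isomorphism on cohomology.

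If $m_1,m_2,\dots$ are the multiplicities of the eigenvalues of $\alpha$, then $M^0_\alpha\to R_\alpha$ is a bundle of products of flag manifolds, of Euler characteristic $\prod m_i!$. The Leray--Hirsch theorem applies to it with the invariant classes (ii). Thus $H^*(R_\alpha,\BC)$ is a subrepresentation of $H^*(M_\alpha(\Sigma),\BC)$, and its supercharacter $Q_\alpha\in\BZ[z_1,\dots,z_g]$ satisfies
\begin{equation}\label{PQ}
P_\alpha^\Sigma=\Big(\prod_i m_i!\Big)\,z_1\cdots z_g\;Q_\alpha .
\end{equation}
Here we used $L(\varphi,J)=z_1\cdots z_g$.

\section{A gluing formula}\label{sec2}

\subsection{Overview and main result}
Suppose that a simple closed curve $c$ separates $S$ as
\[
S=S'\cup_c S'',\qquad \partial S''=c,
\]
so that $S'$ contains all of $\partial S$. Let $\varphi$ be a diffeomorphism which is the identity near $c$. We express $L(\varphi,M_\alpha(S))$ through Lefschetz numbers for $S'$ and $S''$.

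Two partitions $\pi',\pi''$ of the set $\{1,\dots,n\}$ determine a bipartite graph. It has one vertex for each block of either partition, and its $i$-th edge joins the two blocks containing $i$. A \emph{gluing tree} $\tau$ consists of
\begin{enumerate}
\item[(a)] partitions $\pi',\pi''$ whose graph is a tree;
\item[(b)] for each $1\leq k\leq b$, a decomposition $\{1,\dots,n\}=\bigsqcup_{B\in\pi'}I_k(B)$ with $|I_k(B)|=|B|$.
\end{enumerate}
We attach the collection $\alpha_B=(\alpha_{k,i})_{i\in I_k(B)}$ to the vertex $B\in\pi'$. Since the graph is a tree, the equations
\begin{equation}\label{balance}
\sum_{i\in B}\beta_i=\sum_k\sum_{i\in I_k(B)}\alpha_{k,i}\quad(B\in\pi'),\qquad
\sum_{i\in B}\beta_i=0\quad(B\in\pi'')
\end{equation}
have a unique solution $\beta\in(\BR/\BZ)^n$. To find $\beta_i$, delete the $i$-th edge and add up the entries of $\alpha$ attached to the component containing its endpoint in $\pi'$.

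Put $\beta_B=(\beta_i)_{i\in B}$. Then $(\alpha_B,-\beta_B)$ is a datum on $S'$ for $B\in\pi'$, and $\beta_B$ is a datum on $S''$ for $B\in\pi''$.

\begin{thm}\label{gluing}
If $\alpha$ is generic, then so are all these data, and
\[
L(\varphi,M_\alpha(S))=\frac1{n!}\sum_\tau\ \prod_{B\in\pi'}L\big(\varphi,M_{(\alpha_B,-\beta_B)}(S')\big)\prod_{B\in\pi''}L\big(\varphi,M_{\beta_B}(S'')\big).
\]
\end{thm}

\subsection{Torus actions}
We write $L_c$ for the Lefschetz number on compactly supported cohomology. It is additive for the decomposition of a space into an invariant closed subset and its complement. We need the following standard fact.

\begin{lem}\label{localization}
Let a compact torus $T$ act semialgebraically on a compact semialgebraic set $X$, and let $\varphi$ be a homeomorphism commuting with $T$. Then $L(\varphi,X)=L(\varphi,X^T)$.
\end{lem}

\begin{proof}
There are finitely many stabilizers, so some circle in $T$ has fixed locus $X^T$. It acts on $U=X\setminus X^T$ with finite stabilizers. The rational Gysin sequence of $U\to U/S^1$ is $\varphi$-equivariant, and it gives
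\[
L_c(\varphi,U)=L_c(\varphi,U/S^1)-L_c(\varphi,U/S^1)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{gluing}}
We first check genericity. For $B\in\pi''$, a proper nonempty subsum of $\beta_B$ is the sum of $\alpha$ over some, but not all, of the branches at $B$. Every branch contains a vertex of $\pi'$, so this subsum is nonzero.

For $B\in\pi'$, a subsum of the kind tested in Section \ref{data} consists of a proper nonempty part of $\alpha_B$, together with the entries of $\alpha$ on some of the branches at $B$. It uses equally many entries from each $c_k$, so it is nonzero as well.

Both sides of the formula are therefore locally constant in $\alpha$, and we may assume that $\alpha$ is regular. The rest of the proof has three steps.

\medskip
\noindent\emph{Step 1.} Let $\widetilde M$ be the space of points of $M_\alpha(S)$ together with an ordered orthogonal decomposition into flat line bundles along $c$. The holonomies of these lines are not prescribed. We claim that
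\begin{equation}\label{step1}
L(\varphi,\widetilde M)=n!\,L(\varphi,M_\alpha(S)).
\end{equation}

List the distinct eigenvalues of the holonomy along $c$ by increasing argument in $[0,2\pi)$. Stratify $M_\alpha(S)$ by the resulting sequence of multiplicities $(m_1,\dots,m_s)$, and by whether $1$ is an eigenvalue. The strata are locally closed and $\varphi$-invariant.

The preimage of a stratum is a disjoint union of $n!/\prod m_i!$ invariant pieces, one for each assignment of the eigenvalues to the $n$ lines. Each piece is a bundle whose fiber is the product of the complete flag manifolds of the $\BC^{m_i}$. The cohomology of this fiber is generated by the Chern classes of ratios of lines, and these classes are global and $\varphi$-invariant. By Leray--Hirsch, $L_c$ of each piece is $\prod m_i!$ times $L_c$ of the stratum. Summing gives (\ref{step1}).

\medskip
\noindent\emph{Step 2.} Choose a base point on $c$, and let $T\subset \mathrm{U}(n)$ be the diagonal torus. Then $\widetilde M=X/T$, where $X$ is the set of pairs
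\[
\rho':\pi_1(S')\to \mathrm{U}(n),\qquad \rho'':\pi_1(S'')\to \mathrm{U}(n)
\]
such that $\rho'(c)=\rho''(c)\in T$ and each $\rho'(c_k)$ has the prescribed eigenvalues. The torus acts on $X$ by simultaneous conjugation. A second copy of $T$ acts on $\widetilde M$ by twisting:
\[
t\cdot[\rho',\rho'']=[\rho',t\rho''t^{-1}].
\]
This action commutes with $\varphi$. By Lemma \ref{localization}, it remains to identify its fixed locus.

\medskip
\noindent\emph{Step 3.} Given $(\rho',\rho'')$, let $\pi'$ and $\pi''$ be the finest partitions of $\{1,\dots,n\}$ for which $\rho'$ and $\rho''$ are block diagonal. The centralizers $T'$ and $T''$ of $\rho'$ and $\rho''$ in $T$ consist of the diagonal matrices which are constant on the respective blocks.

The glued representation is irreducible, so the graph of $(\pi',\pi'')$ is connected. Equivalently, $T'\cap T''=\mathrm{U}(1)$. The stabilizer of $[\rho',\rho'']$ under twisting is $T'T''$, which has dimension $|\pi'|+|\pi''|-1$. Hence the point is fixed exactly when the graph has $n+1$ vertices, that is, when it is a tree.

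In that case the eigenvalues of the blocks of $\rho'(c_k)$ determine the sets $I_k(B)$, so we obtain a gluing tree $\tau$. Taking determinants block by block gives the equations (\ref{balance}) for the diagonal entries of $\rho'(c)$.

Conversely, fix $\tau$, and take any pair which is block diagonal for $(\pi',\pi'')$ with these boundary holonomies. Its finest partitions must be $\pi'$ and $\pi''$, since a connected graph with $n$ edges has at most $n+1$ vertices. Thus $\widetilde M^T$ is the disjoint union of the closed sets $X_\tau/T$, where $X_\tau$ is the product of the representation spaces of the blocks.

The homomorphism
\[
T/\mathrm{U}(1)\longrightarrow T/T'\times T/T''
=\prod_{B\in\pi'}\big(\mathrm{U}(1)^B/\mathrm{U}(1)\big)\times\prod_{B\in\pi''}\big(\mathrm{U}(1)^B/\mathrm{U}(1)\big)
\]
is injective, and both sides are tori of dimension $n-1$. So it is an isomorphism, and the quotient can be taken one block at a time. We get a $\varphi$-equivariant homeomorphism
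\[
X_\tau/T\cong\prod_{B\in\pi'}M_{(\alpha_B,-\beta_B)}(S')\times\prod_{B\in\pi''}M_{\beta_B}(S'').
\]
Together with (\ref{step1}), this proves the theorem. \qed

\section{Parabolic bundles on an elliptic curve}\label{sec3}

\subsection{Overview}
The goal of this section is the following special case of Theorem \ref{general}.

\begin{thm}\label{genusone}
If $S$ is a one-holed torus and $\alpha$ is generic, then $P^S_\alpha\in\BN[z]$.
\end{thm}

When weights collide, we meet classes which are not primitive and which have strictly semistable objects. For this reason we prove a statement about all the multiples of a class at once (Proposition \ref{allrays}). We use the wall-crossing formalism of Joyce and Kontsevich--Soibelman \cite{J,KS}.

\subsection{Reordering of rays}
We first recall the positivity theorem for scattering diagrams with two initial walls. Let
\[
f_1=1+\sum_{k\geq1}p_{1,k}X^k,\qquad f_2=1+\sum_{k\geq1}p_{2,k}Y^k
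\]
have indeterminate coefficients. For coprime $a,b\geq0$ and a power series $F$ in $X^aY^b$ with constant term $1$, let $\theta_F$ be the automorphism $X^iY^j\mapsto X^iY^jF^{aj-bi}$. There is a unique factorization
\[
\theta_{f_1}\theta_{f_2}=\theta_{f_2}\Big(\prod_{a,b>0}\theta_{F_{a,b}}\Big)\theta_{f_1}
\]
in which $b/a$ decreases from left to right.

\begin{thm}[Burcroff--Lee--Mou \cite{BLM1,BLM2}]\label{BLM}
Every coefficient of every $F_{a,b}$ is a polynomial in the $p_{i,k}$ with nonnegative integer coefficients.
\end{thm}

Now let $\Gamma_0$ be a lattice of rank $2$ with a nonzero integral skew form $\langle\,,\rangle$, and fix a strictly convex cone in $\Gamma_0\otimes\BR$. Let $\mathfrak g$ be the pronilpotent Lie algebra over $\BQ(u)$ spanned by symbols $x^\gamma$, for the nonzero lattice points $\gamma$ of the cone, with
\[
[x^\gamma,x^\delta]=\langle\gamma,\delta\rangle\,x^{\gamma+\delta}.
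\]
A \emph{ray element} of the group $\exp(\mathfrak g)$ is an element $\exp(\sum_kh_kx^{k\gamma})$ with $\gamma$ primitive. Its \emph{wall function} is the commutative power series
\[
f=\exp\Big(\sum_kk\,h_k\,x^{k\gamma}\Big),
\]
and it acts on monomials by $x^\delta\mapsto x^\delta f^{\langle\gamma,\delta\rangle}$. We call it \emph{positive} if all coefficients of $f$ lie in $\BN[z]$, where $z=2-u-u^{-1}$.

Every element of $\exp(\mathfrak g)$ is uniquely a product of ray elements, one for each ray, such that $\langle\gamma,\delta\rangle<0$ whenever $\gamma$ stands to the left of $\delta$. We call this the \emph{standard order}.

\begin{lem}\label{reorder}
If a product of positive ray elements is rewritten in the standard order, then all the new factors are positive. The same holds modulo any ideal spanned by monomials whose exponents form an ideal of the monoid of lattice points.
\end{lem}

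\begin{proof}
Consider first two factors, with primitive vectors $\gamma_1,\gamma_2$ from left to right, and with $D=\langle\gamma_1,\gamma_2\rangle>0$. Substitute $x^{\gamma_1}=X^D$ and $x^{\gamma_2}=Y^D$ in their wall functions, and apply Theorem \ref{BLM}. By homogeneity, each $F_{a,b}$ is a series in $x^{a\gamma_1+b\gamma_2}$.

The Lie algebra of the sublattice $\BZ\gamma_1+\BZ\gamma_2$ acts faithfully on series in $X^D,Y^D$. So the factorization holds in $\exp(\mathfrak g)$. If $a\gamma_1+b\gamma_2$ is $k$ times a primitive vector of $\Gamma_0$, the wall function of the corresponding factor is $F_{a,b}^k$, which is positive.

In general we may pass to a finite-dimensional quotient, where only finitely many rays occur. Take the first of them in the standard order, and move its factors to the left one step at a time. Each move creates only positive factors, and these lie on later rays. A product of positive elements on one ray is positive. Now repeat with the next ray.

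For the last assertion, lift each factor to a positive ray element by truncating its wall function.
\end{proof}

\subsection{Generating series}
Let $E$ be an elliptic curve with a point $p$. A parabolic bundle with $N$ steps is a vector bundle $V$ with a filtration
\[
V_p=F_1\supset F_2\supset\dots\supset F_{N+1}=0.
\]
Its class is $\gamma=(d;m_1,\dots,m_N)\in\BZ^{N+1}$, where $d=\deg V$ and $m_i=\dim F_i/F_{i+1}$. Its rank is $r=\sum m_i$. For a second class $\delta=(d';m_1',\dots,m_N')$ of rank $r'$, the Euler form and its antisymmetrization are
\begin{equation}\label{euler}
\chi(\gamma,\delta)=rd'-r'd-\sum_{i>j}m_im_j',\qquad
\langle\gamma,\delta\rangle=\chi(\gamma,\delta)-\chi(\delta,\gamma).
\end{equation}

A \emph{weight} is a point $a$ of the alcove
\[
a_1<a_2<\dots<a_N<a_1+1,
\]
considered up to a common translation. It defines the slope $\mu_a(\gamma)=(d+\sum m_ia_i)/r$. We call $a$ \emph{very general} if $1,a_2-a_1,\dots,a_N-a_1$ are linearly independent over $\BQ$. For such a weight, classes of equal slope are proportional.

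Let $\FM^a_\gamma$ be the stack of $a$-semistable parabolic bundles of class $\gamma$, and let $[\FM^a_\gamma]\in\BQ(u,v)$ be its Hodge--Deligne series. Put $q=uv$. We work in the quantum torus with product
\[
x^\gamma x^\delta=q^{-\chi(\delta,\gamma)}x^{\gamma+\delta}.
\]
For $\gamma$ primitive and $a$ very general, set
\[
A^a_\gamma=1+\sum_{k\geq1}[\FM^a_{k\gamma}]\,x^{k\gamma}.
\]

Fix a bound $R$ on the rank, a slope $\mu$, and a weight $a_0$, in which we allow $a_{0,i}=a_{0,i+1}$. Let $a$ be very general and sufficiently close to $a_0$. Then an object of rank at most $R$ is $a_0$-semistable of slope $\mu$ exactly when all its Harder--Narasimhan factors for $a$ have $a_0$-slope $\mu$. As there is no $\mathrm{Ext}^2$, the Harder--Narasimhan stratification gives, modulo ranks greater than $R$,
\begin{equation}\label{HN}
1+\sum_{\mu_{a_0}(\delta)=\mu}[\FM^{a_0}_\delta]\,x^\delta
=\prod_{\substack{\delta\ \mathrm{primitive}\\ \mu_{a_0}(\delta)=\mu}}A^a_\delta .
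\end{equation}
Here $\mu_a$ decreases from left to right.

Let $\Lambda\subset\BQ(u,v)$ be the local ring of the curve $q=1$. Its residue field is $\BQ(u)$. We say that a series $A$ is \emph{admissible} if $(q-1)\log A$ has coefficients in $\Lambda$. We have
\[
\frac{x^\gamma x^\delta-x^\delta x^\gamma}{q-1}\equiv\langle\gamma,\delta\rangle\,x^{\gamma+\delta}\pmod{q-1}.
\]
So the admissible series supported in a strictly convex cone form a pronilpotent group. Ordered factorization into rays can be carried out inside this group, and by uniqueness the ray factors of an admissible series are admissible.

Reducing $(q-1)\log A$ modulo $q-1$ defines a homomorphism from this group to $\exp(\mathfrak g)$. We call a series supported on a ray \emph{positive} if it is admissible and its image is a positive ray element.

\begin{prop}\label{allrays}
For every primitive class $\gamma$ and every very general weight $a$, the series $A_\gamma^a$ is positive.
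\end{prop}

\subsection{Proof of Proposition \ref{allrays}}
We prove the statement modulo ranks greater than $R$, by induction on $R$ and then on $N$. The case $R=0$ is empty. Steps with $m_i=0$ can be discarded, so we assume that all $m_i$ are positive.

\medskip
\noindent\emph{Step 1: the case $N=1$.}
By Atiyah's classification \cite{At}, in its Fourier--Mukai form, $\FM_{k\gamma}$ is isomorphic to the stack of torsion sheaves of length $k$ on $E$. Put $y=x^\gamma$, and note that $\chi(\gamma,\gamma)=0$. The standard formula for these stacks, which is a limit of Bifet's formula for Quot schemes \cite{Bif}, reads
\[
\log A_\gamma=\sum_{k\geq1}\frac{(1-u^k)(1-v^k)}{k\,(q^k-1)}\,y^k .
\]
This series is admissible, with wall function
\[
\frac{(1-uy)(1-u^{-1}y)}{(1-y)^2}=1+\sum_{k\geq1}kz\,y^k .
\]

\medskip
\noindent\emph{Step 2: the flow.}
Let $N\geq2$. Define the rational weight
\[
a_i^*=\frac{m_1+\dots+m_{i-1}+m_i/2}{r}.
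\]
Since $\sum m_ia_i^*=r/2$, formula (\ref{euler}) gives
\begin{equation}\label{anticanonical}
\langle\gamma,\delta\rangle=2rr'\big(\mu_{a^*}(\delta)-\mu_{a^*}(\gamma)\big).
\end{equation}
We follow the path $a(t)=a^*+t(a-a^*)$ from $t=1$ until it reaches the boundary of the alcove. For rational $t$, the weight $a(t)$ is very general.

At any point of the path, the rational affine functions of the differences $a_i-a_1$ which vanish there form a space of dimension at most $1$. Indeed, if there were two independent ones, a nonzero rational combination of them would also vanish at $a^*$, and hence at $a$.

The linear map which sends $\delta$ to the affine function
\[
r\Big(d'+\sum m_i'a_i\Big)-r'\Big(d+\sum m_ia_i\Big)
\]
has kernel $\BZ\gamma$. So at every point of the path, the classes with the same slope as $\gamma$ span a lattice of rank at most $2$. Moreover, the path ends on a single facet of the alcove, and the equation of that facet is the only rational relation at the endpoint.

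\medskip
\noindent\emph{Step 3: the end of the path.}
Shifting the parabolic filtration rotates the steps cyclically, and it preserves both stability and the Euler form. So we may assume that the endpoint $a_0$ lies on a facet $a_i=a_{i+1}$.

Let $e$ be the class of degree $0$ with $m_i=-1$, $m_{i+1}=1$, and all other entries $0$. Merging the steps $i$ and $i+1$ sends $\gamma$ to a multiple of a primitive class with $N-1$ steps. Let $\gamma_0$ be the lift of this primitive class whose $(i+1)$-st entry is $0$, and let $m>0$ be its $i$-th entry. The weight $a_0$ is very general as a weight with $N-1$ steps. By induction on $N$, the series
\[
\overline A=1+\sum_{k\geq1}[\FM^{a_0}_{k\gamma_0}]\,x^{k\gamma_0}
\]
is positive.

The classes of parabolic bundles with the same $a_0$-slope as $\gamma$ are the $k\gamma_0+je$ with $0\leq j\leq km$. The stack $\FM^{a_0}_{k\gamma_0+je}$ is a $\mathrm{Gr}(j,km)$-bundle over $\FM^{a_0}_{k\gamma_0}$. Put $y=x^e$ and
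\[
\Phi(y)=\sum_{j\geq0}\frac{y^j}{(q-1)(q^2-1)\cdots(q^j-1)} .
\]
Then $\Phi(qy)=(1+y)\Phi(y)$, so $\Phi$ is positive, with wall function $1+y$.

For $\delta=k\gamma_0$ we have $\chi(\delta,e)=0$, $\chi(e,\delta)=-km$, and $\chi(e,e)=1$. Hence the $q$-binomial theorem gives
\[
\Phi(y)^{-1}x^\delta\,\Phi(y)=\prod_{l=0}^{km-1}(1+q^ly)\;x^\delta
=\sum_j[\mathrm{Gr}(j,km)]\,x^{\delta+je}.
\]
Thus the left side of (\ref{HN}) equals $\Phi^{-1}\overline A\,\Phi$. For a very general point $a'$ of the path close to $a_0$, we obtain
\[
\overline A\cdot\Phi=\Phi\cdot\prod_\delta A_\delta^{a'} .
\]
In the product, $j/k$ decreases from left to right. Since $\langle e,\gamma_0\rangle=-m<0$, the right side is in the standard order. Lemma \ref{reorder} shows that $A_\gamma^{a'}$ is positive.

\medskip
\noindent\emph{Step 4: crossing a wall.}
Modulo ranks greater than $R$, the series $A_\gamma^{a(t)}$ changes at only finitely many values of $t$. Let $t_0$ be one of them, and let $t_-<t_0<t_+$ be nearby rational numbers. We show that positivity at $t_+$ implies positivity at $t_-$.

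Let $\Gamma_0$ be the saturated rank $2$ lattice spanned by the classes with the same $a(t_0)$-slope as $\gamma$. Applying (\ref{HN}) on both sides of the wall gives
\begin{equation}\label{wall}
\prod_\delta A_\delta^{a(t_-)}=\prod_\delta A_\delta^{a(t_+)} .
\end{equation}
The classes which occur are determined by their nonnegative entries $m_i'$, so they lie in a strictly convex cone.

Let $\delta$ be such a class, not proportional to $\gamma$. The function $\mu_{a(t)}(\delta)-\mu_{a(t)}(\gamma)$ is affine in $t$, and it vanishes only at $t_0$. So it has the same sign at $t_-$ as at $t=0$. By (\ref{anticanonical}), the form on $\Gamma_0$ is nonzero, and on the left side of (\ref{wall}) the factor for $\delta$ precedes the factor for $\gamma$ exactly when $\langle\delta,\gamma\rangle<0$. The slope is a monotone function of the ray. Hence the left side of (\ref{wall}) is in the standard order.

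We now also set to zero all $x^\delta$ of rank $R$ with $\delta$ not proportional to $\gamma$. This does not affect the series $A_\gamma$. On the right side of (\ref{wall}), the factors with $\delta\neq\gamma$ become positive by induction on $R$, and the factor for $\gamma$ is positive by assumption. By Lemma \ref{reorder}, $A_\gamma^{a(t_-)}$ is positive.

Starting from Step 3 and moving back to $t=1$ completes the induction. \qed

\subsection{Proof of Theorem \ref{genusone}}
After a small perturbation, $\alpha$ is represented by a very general weight $a$ with $N=n$ and $\sum a_i=-d\in\BZ$. Put $\gamma=(d;1,\dots,1)$. By (A), the stack $\FM^a_\gamma$ is a $\mathbb G_m$-gerbe over $M_\alpha(S)$. Hence $(q-1)[\FM^a_\gamma]$ is the Hodge--Deligne polynomial of $M_\alpha(S)$.

Its value at $v=u^{-1}$ is the coefficient of $x^\gamma$ in the wall function of $A^a_\gamma$. By (\ref{hodgeformula}) this value is $P_\alpha^S(z)$, and by Proposition \ref{allrays} it lies in $\BN[z]$. \qed

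\section{Positivity in all genera}\label{sec4}

\subsection{Proof of Theorem \ref{general}}
We argue by induction on $g$, for all $n$ and $b$ at once. If $g=0$, all the generators in (B) have even degree. So $P^S_\alpha$ is the total Betti number of $M_\alpha(S)$, which is nonnegative.

Let $g\geq1$, and choose disjoint one-holed tori $S_1,\dots,S_g$ in the interior of $S$. Every integer is the trace of an element of $\mathrm{SL}(2,\BZ)$. Hence every point $(z_1,\dots,z_g)\in\BZ^g$ comes from a diffeomorphism supported on $S_1\sqcup\dots\sqcup S_g$.

Apply Theorem \ref{gluing} to these diffeomorphisms, with $S''=S_g$. Since $\BZ^g$ is Zariski dense in $\BC^g$, we obtain an identity of polynomials
\begin{equation}\label{recursion}
P^S_\alpha(z_1,\dots,z_g)=\frac1{n!}\sum_\tau\ \prod_{B\in\pi'}P^{S'}_{(\alpha_B,-\beta_B)}(z_1,\dots,z_{g-1})\prod_{B\in\pi''}P^{S_g}_{\beta_B}(z_g).
\end{equation}
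The factors for $S'$ have nonnegative coefficients by induction, and those for $S_g$ by Theorem \ref{genusone}. This proves nonnegativity.

Now let $b=1$. We may assume that $\alpha$ is regular. If $g=1$, then $M_\alpha(S)$ is nonempty, because every element of $\mathrm{SU}(n)$ is a commutator \cite{Got}. Setting $u=-1$ in (\ref{hodgeformula}) gives
\[
P^S_\alpha(4)=\dim H^*(M_\alpha(S))>0 .
\]

If $g\geq2$, consider the gluing tree in which $\pi'$ has one block and $\pi''$ has $n$ blocks. For this tree $\beta=0$. So $M_{(\alpha,0)}(S')$ is a complete flag bundle over $M_\alpha(\widehat S')$, where $\widehat S'$ is obtained from $S'$ by filling $c$ with a disc. The contribution of this tree to (\ref{recursion}) is therefore
\[
z_g^{\,n}\,P_\alpha^{\widehat S'}(z_1,\dots,z_{g-1}).
\]
It is nonzero by induction, and no cancellation can occur. \qed

\subsection{Proofs of Theorem \ref{main} and Corollaries \ref{knots} and \ref{hodge}}
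Theorem \ref{main} follows from Theorem \ref{general} and (\ref{PQ}).

For a knot in $S^3$, the number $1$ is not a root of the Alexander polynomial. Under the hypothesis of Corollary \ref{knots}, all the $z_j$ are thus positive, and so $\lambda_{n,\alpha}(K)>0$. By the Lefschetz fixed point theorem, there are $[\rho]\in R_\alpha$ and $h\in\mathrm{SU}(n)$ with $\rho\circ\varphi_*=h\rho h^{-1}$. Sending the meridian to $h$ extends $\rho$ to the knot group. The extension is irreducible because $\rho$ is.

Finally, the variety $N$ of Corollary \ref{hodge} is $R_\alpha$ for a generator $\alpha$ of the center of $\mathrm{SU}(n)$. Its cohomology is generated by the classes (iii) \cite{AB}. The proof of (\ref{hodgeformula}), with $-u$ in place of $u$, gives
\[
\sum_{p,q}h^{p,q}(N)\,u^{p-q}=Q_\alpha(u+2+u^{-1},\dots,u+2+u^{-1}),
\]
and we conclude by Theorem \ref{main}. \qed

\begin{example}
Let $n=2$ and $b=1$. In genus $1$, the space $M_\alpha(S)$ is a $\mathbb P^1$-bundle over an elliptic curve, so $P^S_\alpha=2z$. In genus $2$ there are three gluing trees, and (\ref{recursion}) gives
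\[
P_\alpha^S=\tfrac12\big(2\cdot z_1^2\cdot2z_2+4z_1\cdot z_2^2\big)=2z_1z_2(z_1+z_2).
\]
By (\ref{PQ}), we get $Q_{-I}=z_1+z_2=4-\mathrm{tr}(\varphi\mid H^1(\Sigma))$. This agrees with the description of $R_{-I}$ as an intersection of two quadrics in $\mathbb P^5$.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} N. A'Campo, \emph{Sur les valeurs propres de la transformation de Coxeter}, Invent. Math. 33 (1976).

\bibitem{AP} S. Alexandrov and B. Pioline, \emph{Attractor flow trees, BPS indices and quivers}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem{ArB} H. Arg\"uz and P. Bousseau, \emph{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, Compos. Math. 158 (2022).

\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

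\bibitem{Bif} E. Bifet, \emph{Sur les points fixes du sch\'ema $\mathrm{Quot}_{\mathcal O_X^r/X/k}$ sous l'action du tore $\mathbf G_{m,k}^r$}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989).

\bibitem{Biq} O. Biquard, \emph{Fibr\'es paraboliques stables et connexions singuli\`eres plates}, Bull. Soc. Math. France 119 (1991).

\bibitem{BR} I. Biswas and N. Raghavendra, \emph{Canonical generators of the cohomology of moduli of parabolic bundles on curves}, Math. Ann. 306 (1996).

\bibitem{Bo} H. U. Boden, \emph{Invariants of fibred knots from moduli}, arXiv:q-alg/9610028.

\bibitem{BN} H. U. Boden and A. Nicas, \emph{Universal formulae for $\mathrm{SU}(n)$ Casson invariants of knots}, Trans. Amer. Math. Soc. 352 (2000), 3149--3187.

\bibitem{Bor} A. Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. 72 (1960).

\bibitem{BLM1} A. Burcroff, K. Lee, and L. Mou, \emph{Scattering diagrams, tight gradings, and generalized positivity}, Proc. Natl. Acad. Sci. USA 122 (2025).

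\bibitem{BLM2} A. Burcroff, K. Lee, and L. Mou, \emph{Positivity of generalized cluster scattering diagrams}, preprint (2025).

\bibitem{dCMS} M. A. de Cataldo, D. Maulik, and J. Shen, \emph{Hitchin fibrations, abelian surfaces, and the P=W conjecture}, J. Amer. Math. Soc. 35 (2022).

\bibitem{Fr} C. Frohman, \emph{Unitary representations of knot groups}, Topology 32 (1993).

\bibitem{FN} C. Frohman and A. Nicas, \emph{An intersection homology invariant for knots in a rational homology $3$-sphere}, Topology 33 (1994).

\bibitem{Go} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem{Got} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949).

\bibitem{JW} L. Jeffrey and J. Weitsman, \emph{Toric structures on the moduli space of flat connections on a Riemann surface: volumes and the moment map}, Adv. Math. 106 (1994).

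\bibitem{J} D. Joyce, \emph{Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. 217 (2008).

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980).

\bibitem{Ni} N. Nitsure, \emph{Cohomology of the moduli of parabolic vector bundles}, Proc. Indian Acad. Sci. Math. Sci. 95 (1986).

\bibitem{We} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013).

\bibitem{Z} D. Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. 9 (1996).

\end{thebibliography}

\end{document}
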